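\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\up}{\uparrow}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Optimal Networks under Heterogeneous Peer Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the problem of choosing who influences whom when peer effects depend on rank. For all rank coefficients that satisfy the usual stability condition, including negative and non-monotonic ones, we derive an explicit bound on the average equilibrium outcome over directed networks with a common number of friends and a cap on popularity. One network, which uses only the ranking of students, attains the bound as the population grows. The solution gives an exact condition for tracking to be optimal and sharp bounds under endogenous friendship formation. For arbitrary bounded degrees, mutual friendships, contextual effects, and other nonlinear norms, optimal design reduces to a linear program whose dual is a price for peers.
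\end{abstract}

\section{Introduction}

Institutions decide who meets whom. Schools form study groups, firms assign mentors, and academies allocate recruits to squadrons. In the linear-in-means (LiM) model, such choices cannot change the average outcome as long as everyone has the same number of friends and is equally popular. This is a main reason for estimating richer models (Sacerdote, 2011; Boucher et al., 2024). Herstad, Houndetoungan, and Shin (2026), henceforth HHS, let each friend's influence depend on her outcome rank among one's friends, and find that the middle friend usually matters most. They name network design as a use of their model, but do not determine which network is best or how much it gains.

The difficulty is that influence depends on ranks, ranks depend on equilibrium outcomes, and outcomes depend on the whole network. When the middle friend matters most, the peer effect is neither convex nor concave, and neither supermodular nor submodular. The standard arguments for sorting or mixing therefore do not apply.

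This paper solves the design problem. To see what the answer looks like, suppose that every student names three friends, is named by three, and responds positively to her median friend. Rank students from $0$ to $1$ by ability. In a large population, it is optimal to give the student at rank $u$ one friend at rank $u/3$ and two friends at rank $1/3+2u/3$. This holds whatever the distribution of ability. Every student looks up to two better students, who look up to better students in turn.

Our primary contribution, Theorem \ref{thm:main}, gives the corresponding solution for all rank coefficients that satisfy the stability condition of HHS. We first iron the coefficients, pooling adjacent ranks until they are increasing. The ironed coefficients define a scalar random recursion. The optimal average outcome is the integral of the quantiles of ability against the quantiles of the recursion's stationary law. This value bounds every finite network, and an explicit network approaches it at a polynomial rate.

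Our second contribution is to compare this optimum with familiar policies. Tracking is optimal exactly when, for every $k$, the $k$ weakest friends carry at least their proportional share of the total peer effect. When this fails and peer effects are nonnegative, no division into fully connected classrooms is optimal in a large population with distinct abilities. We also obtain sharp bounds on a group's average outcome when its members choose their own friends, which is the problem that Carrell, Sacerdote, and West (2013) encountered.

The explicit formula requires directed links, a common number of friends, and no contextual effects. Our third contribution, Theorem \ref{thm:price}, removes these restrictions at the cost of a less explicit answer. For any contracting peer effects model and any bounded degree sequence, one linear program produces a nearly optimal network and prices that certify it. In the rank-dependent model, these prices can be taken to be convex, and again only the ironed coefficients matter (Theorem \ref{thm:iron}).

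Optimal peer assignment has mostly been studied for disjoint groups whose output depends on fixed characteristics (Bhattacharya, 2009; Graham, Imbens, and Ridder, 2010; Boerma, Tsyvinski, and Zimin, 2021; Kolotilin and Wolitzky, 2026). Chen and You (2026) bound the regret from learning assignments that shape a network. Belhaj, Bervoets, and Dero\"ian (2016) and Li (2023) show that efficient networks are nested when popularity is not capped and spillovers add up across links. Two papers are closest to our methods. Rychlik (1993) uses convex minorants to obtain sharp bounds on expected linear combinations of order statistics under arbitrary dependence. This is our problem without equilibrium feedback, and we borrow his ironing step. Erlinger et al.\ (2015) study students who each learn from one teacher and may become teachers themselves. They obtain a linear program, convex wages, and a pyramid with a phase transition, which parallels our case of one friend. Recursions like ours also describe PageRank on random graphs (Chen, Litvak, and Olvera-Cravioto, 2014), and our prices resemble those of club theory (Ellickson et al., 1999). To our knowledge, optimal networks under rank-dependent peer effects have not been characterized before.

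Section \ref{sec:model} sets up the model. Section \ref{sec:opt} derives the optimal network and compares it with other policies, and Section \ref{sec:gen} treats general design problems. Section \ref{sec:emp} gives numerical illustrations. All proofs are in the Appendix.

\section{Model}\label{sec:model}

There are $n$ students. A network $\A$ is a directed graph without self-links or repeated links. Student $i$ names $d_i$ friends and is named by $r_i$ students. Let $\tilde y_{i,k}$ be the $k$-th lowest outcome among her friends. As in HHS, equilibrium outcomes satisfy
\begin{equation}\label{eq:model}
y_i=\alpha_i+\sum_{k=1}^{d_i}\beta_{k,d_i}\,\tilde y_{i,k},
\end{equation}
where $\alpha_i$ is the student's type.

\begin{assumption}\label{ass:stable}
All $d_i$ and $r_i$ are at most $\bar d$, and $\sum_{k=1}^d|\beta_{k,d}|\le\rho<1$ for every $d\le\bar d$.
\end{assumption}

\noindent Order statistics are 1-Lipschitz in the maximum norm, so \eqref{eq:model} is a contraction and has a unique solution (HHS, Proposition 1). We write $\bar y(\A)$ for its average. Throughout, we fix $s>1$ with $\rho\bar d^{1/s}<1$, and $C$ denotes constants that depend only on $(\rho,\bar d,s)$.

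Types do not change with the network. Once the coefficients are known, types can be recovered from baseline outcomes through \eqref{eq:model}. We label students so that $\alpha_1\le\dots\le\alpha_n$. Let $Q_\alpha(u)=\alpha_{\lceil nu\rceil}$ be their quantile function, $\bar\alpha$ their mean, and $R=\alpha_n-\alpha_1$ their range.

Until Section \ref{sec:gen}, the planner maximizes $\bar y(\A)$ over the set $\mathcal A(d,r)$ of networks in which every student names $d\ge1$ friends and is named at most $r\ge d$ times. We take $\bar d=r$. When $r=d$, everyone is equally popular. We abbreviate $\beta_k=\beta_{k,d}$, $S_k=\beta_1+\dots+\beta_k$, and $b=S_d$.

\subsection{Ironing}

For $a,z\in\mathbb R^d$, write $h_a(z)=\sum_k a_kz_{(k)}$, where $z_{(1)}\le\dots\le z_{(d)}$. Let $a^\up$ be the vector of increments of the greatest convex minorant of $k\mapsto a_1+\dots+a_k$ on $\{0,\dots,d\}$. This is the ironing operation of Myerson (1981). For example, $(0,1,0)^\up=(0,\frac12,\frac12)$.

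The vector $a^\up$ is nondecreasing. We call its maximal constant runs \emph{blocks}. The minorant touches the partial sums at the ends of each block, so $a^\up$ equals the average of $a$ on each block. In particular, ironing preserves the sum and does not increase the sum of absolute values. Summation by parts gives
\begin{equation}\label{eq:iron}
h_a(z)\le h_{a^\up}(z),\quad\text{with equality if $z_{(k)}$ is constant on each block.}
\end{equation}

\subsection{The Distribution of Influence}

For $\lambda\in\mathbb R$, define $I_k(\lambda)=(\lambda\beta)^\up_k$ for $k\le d$, and $I_k(\lambda)=0$ for $d<k\le r$. If the planner values a student's outcome at $\lambda$, then $I_k(\lambda)$ is the ironed value of her $k$-th friend's outcome. Each $I_k$ is linear on either side of zero. Hence
\begin{equation}\label{eq:lip}
\sum_k I_k(\lambda)=b\lambda,\qquad \sum_k|I_k(\lambda)-I_k(\lambda')|\le\rho|\lambda-\lambda'|.
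\end{equation}
Let $K$ be uniform on $\{1,\dots,r\}$, and consider the equation in distribution
\begin{equation}\label{eq:rec}
\Lambda\overset{d}{=}1+rI_K(\Lambda),\qquad K\text{ independent of }\Lambda.
\end{equation}
By \eqref{eq:lip}, the right side is a contraction with modulus $\rho$ in the Wasserstein-1 distance. There is therefore a unique integrable solution. It can be computed by iteration, and its mean is $1/(1-b)$. We denote its quantile function by $q$. When $\beta\ge0$, the solution is the series
\begin{equation}\label{eq:perp}
\Lambda=1+M_1+M_1M_2+M_1M_2M_3+\cdots,
\end{equation}
where the $M_t$ are independent copies of $M=rI_K(1)$.

Equation \eqref{eq:rec} says that a student's outcome counts once for itself and once for each of the $r$ friendship slots that she fills. At the optimum, all of these slots are about equally valuable.

\section{Optimal Networks}\label{sec:opt}

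\subsection{Characterization}

Define
\[
V(\alpha)=\int_0^1Q_\alpha(u)\,q(u)\,du.
\]
For $n\ge2r+3$, we construct a network $\A^*$ as follows.
\begin{enumerate}
\item Let $\bar q_i$ be the average of $q$ over $((i-1)/n,i/n]$. Choose nonzero numbers $\lambda_1<\dots<\lambda_n$ with $|\lambda_i-\bar q_i|\le1/n$.
\item Give student $i$ the slots $(i,1),\dots,(i,r)$, and give slot $(i,k)$ the score $I_k(\lambda_i)$. List the slots by increasing score, breaking ties by $i$ and then by $k$. Fill the first $r$ slots with student 1, the next $r$ with student 2, and so on.
\item Divide the students into windows of between $2r+3$ and $4r+5$ consecutive indices. Remove self-links and repeated links by exchanging slots among students in the same window (Lemma \ref{lem:repair} in the Appendix).
\item Let student $i$ name the students who fill slots $(i,1),\dots,(i,d)$.
\end{enumerate}
The network $\A^*$ belongs to $\mathcal A(d,r)$ and depends on types only through their ranking.

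\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass:stable} holds and $n\ge2r+3$. For all $\alpha_1\le\dots\le\alpha_n$:
\begin{enumerate}[label=\textbf{\alph*.}]
\item Every $\A\in\mathcal A(d,r)$ satisfies $\bar y(\A)\le V(\alpha)$.
\item The network $\A^*$ satisfies $\bar y(\A^*)\ge V(\alpha)-CRn^{-1/s}$.
\item If $\beta\ge0$, then $\bar y(\A^*)\ge V(\alpha)-CR\tau_n$, where $\tau_n=\int_{1-1/n}^1q(u)\,du$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

\noindent The proof of Part a weights each student's equilibrium equation by the quantile of $\Lambda$ at her outcome rank. After ironing and rearranging, \eqref{eq:rec} cancels every endogenous term except the average outcome. The network $\A^*$ makes all of the inequalities nearly tight at once.

The vector $-y$ solves \eqref{eq:model} with types $-\alpha$ and reversed coefficients $(\beta_d,\dots,\beta_1)$. Theorem \ref{thm:main} therefore also gives the worst network, and the sharp lower bound
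\[
\bar y(\A)\ge\underline V(\alpha)=\int_0^1Q_\alpha(u)\,q^{\mathrm{rev}}(1-u)\,du,
\]
where $q^{\mathrm{rev}}$ is computed from the reversed coefficients. This is the relevant optimum for outcomes such as smoking.

The number $q(u)$ is the marginal social value of ability at rank $u$. If $\beta\ge0$ and $r\beta_d^\up<1$, it is bounded, and the error in Part c is of order $1/n$. Above this threshold it has a power tail, even when all students are equally popular.

\begin{proposition}\label{prop:tail}
Suppose that Assumption \ref{ass:stable} holds, $\beta\ge0$, and $r\beta_d^\up>1$. Let $\kappa>1$ solve $r^{\kappa-1}\sum_k(\beta_k^\up)^\kappa=1$. Then $\Pr\{\Lambda>x\}=x^{-\kappa+o(1)}$ and $\tau_n=n^{-1+1/\kappa+o(1)}$. Moreover, for $\alpha=(0,\dots,0,1)$, every $\A\in\mathcal A(d,r)$ satisfies
\[
\bar y(\A)\le V(\alpha)-(1-b)(\beta_d^\up-1/r)\,\tau_n.
\]
\end{proposition}
\begin{proof}
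See Appendix \ref{app:tail}.
\end{proof}

\noindent The exponent $\kappa$ is that of Kesten (1973). The last inequality shows that no construction improves on the order of the error in Part c in this regime.

\subsection{Comparison to Other Assignment Policies}

Let $r=d$. A \emph{classroom} is a group of $d+1$ students who all name each other. \emph{Tracking} forms classrooms of consecutive types. Its average outcome is $\bar\alpha/(1-b)+O(R/n)$, as shown in Appendix \ref{app:class}.

\begin{corollary}\label{cor:track}
Suppose that Assumption \ref{ass:stable} holds, $r=d$, and $R>0$. Then
\[
\underline V(\alpha)\le\frac{\bar\alpha}{1-b}\le V(\alpha).
\]
The second inequality is an equality if and only if $S_k\ge kb/d$ for all $k$. The first is an equality if and only if $S_k\le kb/d$ for all $k$. The two bounds coincide only in the LiM model.
\end{corollary}
\begin{proof}
See Appendix \ref{app:track}.
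\end{proof}

The bounds hold for every network and every realization of types. They therefore remain valid when students choose their $d$ friends on the basis of unobservables, provided that the cap on popularity holds. If $S_k-kb/d$ takes both signs, the same large mixed group can do strictly better or strictly worse than tracking, depending on the friendships that form in it.

A planner may be restricted to classrooms. Set $\zeta_0=\zeta_{d+1}=0$ and
\[
\zeta_k=\frac{k(b+\beta_k)-(d+1)S_k}{1+\beta_k}\quad(1\le k\le d),\qquad
\phi_k=\frac{1+\zeta_{k-1}-\zeta_k}{1-b}\quad(1\le k\le d+1).
\]

\begin{proposition}\label{prop:class}
Suppose that Assumption \ref{ass:stable} holds, $r=d$, and $n=m(d+1)$.
\begin{enumerate}[label=\textbf{\alph*.}]
\item The best division into classrooms has an average outcome between $V^{\mathrm{class}}(\alpha)-CR/n$ and
\[
V^{\mathrm{class}}(\alpha)=\int_0^1Q_\alpha(u)\,\phi^\up_{\lceil(d+1)u\rceil}\,du.
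\]
\item Let $\beta\ge0$ and $S_k<kb/d$ for some $k$. If types are uniformly bounded and $Q_\alpha$ converges almost everywhere to a strictly increasing function as $n\to\infty$, then $V(\alpha)-V^{\mathrm{class}}(\alpha)$ has a strictly positive limit.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix \ref{app:class}.
\end{proof}

\noindent Part a solves the equilibrium within a classroom and then follows Rychlik (1993). The best classrooms divide the population into one ability stratum for each block of $\phi^\up$, and take a run of similar students from each stratum. Part b shows that overlapping peer groups do strictly better.

\section{General Design Problems}\label{sec:gen}

\subsection{Prices for Peers}

We now let each student keep her own degrees $(d_i,r_i)$, for example those of an observed network. Outcomes lie in a metric space $\mathcal Y$ and satisfy $y_i=f_i(y_{N_i})$, where $y_{N_i}$ lists the outcomes of $i$'s friends. Welfare is $W(\A)=\frac1n\sum_iU_i(y_i)$.

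\begin{assumption}\label{ass:gen}
\hfill
\begin{enumerate}[label=\textbf{\alph*.}]
\item $\mathcal Y$ is compact with diameter at most one, and each $U_i$ is 1-Lipschitz.
\item Each $f_i:\mathcal Y^{d_i}\to\mathcal Y$ is symmetric, and $\dist(f_i(z),f_i(z'))\le\rho\max_k\dist(z_k,z_k')$ with $\rho<1$.
\item All degrees are at most $\bar d$, and some network has the prescribed degrees.
\end{enumerate}
\end{assumption}

\noindent The unit bounds in Part a are normalizations. The functions $U_i$ can express inequality aversion or priority for weak students. Part b covers \eqref{eq:model} with bounded types. It covers contextual effects if we append the bounded index $\boldsymbol x_i^\intercal\delta$ of student $i$'s characteristics to her outcome, and use the maximum norm with weight $2/(1-\rho)$ on that coordinate. The modulus is then $(1+\rho)/2$. It also covers the CES norms of Boucher et al.\ (2024), with a peer coefficient in $[0,1)$ and types in a compact subset of $(0,\infty)$, under the distance $|\log y-\log y'|$.

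For a continuous function $p$ on $\mathcal Y$, define
\begin{equation}\label{eq:dual}
D(p)=\frac1n\sum_{i=1}^n\max_{z\in\mathcal Y^{d_i}}\Big\{U_i(f_i(z))+r_i\,p(f_i(z))-\sum_{k=1}^{d_i}p(z_k)\Big\}.
\end{equation}
Here each student chooses her friends' outcomes, pays for them at prices $p$, and is paid by those who name her. We also consider the \emph{mutual} problem, in which the network must be undirected. In that problem $p$ is a continuous function on $\mathcal Y^2$ with $p(y,y')=-p(y',y)$, and the price terms in \eqref{eq:dual} are replaced by $\sum_kp(f_i(z),z_k)$.

\begin{theorem}\label{thm:price}
Suppose that Assumption \ref{ass:gen} holds and that $G$ open balls of radius $\epsilon$ cover $\mathcal Y$. Let $H=G$ in the directed problem and $H=G^2$ in the mutual problem. A linear program with at most $nG^{\bar d+1}$ variables yields a network $\hat\A$ with the prescribed degrees and a price function $\hat p$ such that
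\[
W(\hat\A)\le\max_\A W(\A)\le\inf_pD(p)\le D(\hat p)\le W(\hat\A)+C\big(\epsilon+(H/n)^{1/s}\big).
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:price}.
\end{proof}

\noindent When $\mathcal Y$ is an interval, a program of polynomial size gives an error of order $n^{-1/(s+1)}$, or $n^{-1/(s+2)}$ with mutual links. The gap $D(\hat p)-W(\hat\A)$ is the average amount that students with payoffs $U_i$ could gain by choosing other friends at these prices. Thus, a price that depends only on outcomes accounts for spillovers at every distance in the network.

Return to directed links and model \eqref{eq:model}, with $U_i(y)=\omega_iy$ and $\mathcal Y=[-B,B]$ for some $B\ge\max_i|\alpha_i|/(1-\rho)$. Let $p^*(w)=\max_{y\in\mathcal Y}\{wy-p(y)\}$.

\begin{theorem}\label{thm:iron}
Under Assumption \ref{ass:stable}, for any degrees and any welfare weights $\omega_i$, the infimum of $D$ is unchanged if $p$ is required to be convex. For convex $p$,
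\[
D(p)=\frac1n\sum_{i=1}^n\ \sup_{w\in\mathbb R,\ \lambda=\omega_i+r_iw}\Big\{\lambda\alpha_i-r_i\,p^*(w)+\sum_{k=1}^{d_i}p^*\big((\lambda\beta_{\cdot,d_i})^\up_k\big)\Big\}.
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:iron}.
\end{proof}

\noindent Each student's choice of friends reduces to the choice of a single number. Two models for which $\beta^\up$ and $(-\beta)^\up$ agree at every degree have the same optimal value in large populations, for every degree sequence and all bounded welfare weights.

\subsection{Unobserved Shocks}

Suppose that $y_i=f_i(y_{N_i},\varepsilon_i)$, where the shocks are independent and are realized after the network is chosen. Define a \emph{lifted} model whose outcomes are probability distributions on $\mathcal Y$. Its response to $(\nu_1,\dots,\nu_{d_i})$ is the law of $f_i(Z,\varepsilon_i)$, where the $Z_k\sim\nu_k$ and $\varepsilon_i$ are independent. Its payoff is $\int U_i\,d\nu$. Let $\tilde D$ be \eqref{eq:dual} for the lifted model.

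A sequence of networks is \emph{locally tree-like} if, for every $t$ and all but $o(n)$ students $i$, distinct directed walks of length at most $t$ from $i$ end at distinct students. Such networks arise when students are given one of a fixed number of roles and links between roles are drawn at random.

\begin{corollary}\label{cor:shock}
Consider directed problems with $n\to\infty$ and fixed $(\mathcal Y,\rho,\bar d)$, in which Assumption \ref{ass:gen} holds for every value of the shocks. Every locally tree-like sequence with the prescribed degrees satisfies $\E[W(\A_n)]\le\inf_p\tilde D(p)+o(1)$, and some such sequence attains this bound up to $o(1)$.
\end{corollary}
\begin{proof}
See Appendix \ref{app:shock}.
\end{proof}

\section{Numerical Illustration}\label{sec:emp}

Suppose that only the $k$-th lowest friend matters, with coefficient $b\in(0,1)$, and let $\theta=(d-k+1)/r$. Then $M$ equals $b/\theta$ with probability $\theta$ and zero otherwise. By \eqref{eq:perp}, $q(u)=\sum_{t\ge0}(b/\theta)^t\mathbf 1\{u>1-\theta^t\}$, and
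\[
V(\alpha)=\sum_{t=0}^\infty b^t\times\big(\text{mean type in the top fraction $\theta^t$ of students}\big).
\]
The median model of the Introduction has $d=r=3$ and $\theta=2/3$. With $b=0.8$ and types uniform on $[0,1]$, the limiting average outcomes are as follows.
\begin{center}
\begin{tabular}{cccc}
\toprule
Worst network & Tracking & Best classrooms & Best network\\
\midrule
1.07 & 2.50 & 3.00 & 3.93\\
\bottomrule
\end{tabular}
\end{center}
The LiM model with the same total peer effect gives $2.50$ in all four cases.

HHS estimate coefficients on the minimum, median, and maximum friend for eleven outcomes in Add Health. We apply their point estimates with $d=r=3$, setting aside sampling error and contextual effects. For ten outcomes, both $\beta_1$ and $\beta_3$ are below $b/3$. For fighting, both are above it. In all eleven cases, Corollary \ref{cor:track} places tracking strictly between the worst and the best network.

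For grades, $\beta=(0.057,0.722,0.045)$, so that $\beta^\up=(0.057,0.3835,0.3835)$ and $\kappa\approx2.9$. The best classrooms combine one student from the bottom quartile with three similar students from the rest. The gain over tracking is the covariance between ability and its marginal social value. That value has mean $5.7$ under either policy. Its standard deviation is $2.0$ for the best classrooms and $8.0$ for the best network, where the latter follows from $\operatorname{Var}(\Lambda)=\operatorname{Var}(M)/[(1-b)^2(1-\E[M^2])]$.

\section{Conclusion}

This paper turned rank-dependent peer effects into a rule for assigning peers. With a common number of friends, the planner needs only the ironed coefficients and the ranking of students. For general degrees, norms, and objectives, she needs one linear program.

Two questions remain open. With unobserved shocks, we characterized the optimum only among locally tree-like networks, and a planner might gain further by using short cycles to correlate friends' outcomes. Also, our error bounds decline slowly when peer effects are strong, so exact designs for small groups would be useful.

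\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Belhaj, M., S. Bervoets, and F. Dero\"ian (2016): ``Efficient Networks in Games with Local Complementarities,'' \emph{Theoretical Economics}, 11.
\item Bhattacharya, D. (2009): ``Inferring Optimal Peer Assignment from Experimental Data,'' \emph{Journal of the American Statistical Association}, 104.
\item Boerma, J., A. Tsyvinski, and A. Zimin (2021): ``Sorting with Teams,'' arXiv:2109.02730.
\item Boucher, V., M. Rendall, P. Ushchev, and Y. Zenou (2024): ``Toward a General Theory of Peer Effects,'' \emph{Econometrica}, 92.
\item Carrell, S., B. Sacerdote, and J. West (2013): ``From Natural Variation to Optimal Policy? The Importance of Endogenous Peer Group Formation,'' \emph{Econometrica}, 81.
\item Chen, N., N. Litvak, and M. Olvera-Cravioto (2014): ``Ranking Algorithms on Directed Configuration Networks,'' arXiv:1409.7443.
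\item Chen, Z., and Z. You (2026): ``Policy Learning with Network-Shaping Assignments,'' arXiv:2610.29221.
\item Ellickson, B., B. Grodal, S. Scotchmer, and W. Zame (1999): ``Clubs and the Market,'' \emph{Econometrica}, 67.
\item Erlinger, A., R. McCann, X. Shi, A. Siow, and R. Wolthoff (2015): ``Academic Wages and Pyramid Schemes: A Mathematical Model,'' arXiv:1505.00873.
\item Graham, B., G. Imbens, and G. Ridder (2010): ``Measuring the Effects of Segregation in the Presence of Social Spillovers: A Nonparametric Approach,'' NBER Working Paper 16499.
\item Herstad, E., A. Houndetoungan, and M. Shin (2026): ``Identification of Heterogeneous Peer Effects,'' arXiv:2410.14317.
\item Kesten, H. (1973): ``Random Difference Equations and Renewal Theory for Products of Random Matrices,'' \emph{Acta Mathematica}, 131.
\item Kolotilin, A., and A. Wolitzky (2026): ``Competitive Many-to-One Matching: Sorting vs.\ Equality,'' arXiv:2605.30879.
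\item Li, X. (2023): ``Designing Weighted and Directed Networks under Complementarities,'' \emph{Games and Economic Behavior}, 140.
\item Myerson, R. (1981): ``Optimal Auction Design,'' \emph{Mathematics of Operations Research}, 6.
\item Rychlik, T. (1993): ``Bounds for Expectation of L-Estimates for Dependent Samples,'' \emph{Statistics}, 24.
\item Sacerdote, B. (2011): ``Peer Effects in Education: How Might They Work, How Big Are They and How Much Do We Know Thus Far?'' in \emph{Handbook of the Economics of Education}, Vol.\ 3.
\end{list}

\appendix
\vspace{2em}
\begin{center}{\LARGE APPENDIX}\end{center}

\section{Proofs}

\subsection{Two Lemmas}

The first lemma shows that small average errors in the equilibrium equations have small average effects. Write $\|e\|_s=(\frac1n\sum_i|e_i|^s)^{1/s}$.

\begin{lemma}\label{lem:stable}
Under Assumption \ref{ass:stable} or \ref{ass:gen}, let $y$ be the equilibrium of a network, and let $v$ be any profile. Put $\Delta_i=\dist(y_i,v_i)$ and $e_i=\dist(v_i,f_i(v_{N_i}))$, where $f_i$ is student $i$'s response. Then
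\[
\frac1n\sum_i\Delta_i\le\|\Delta\|_s\le\frac{\|e\|_s}{1-\rho\bar d^{1/s}}.
\]
\end{lemma}
\begin{proof}
We have $\Delta_i\le e_i+\rho\max_{j\in N_i}\Delta_j$. Each student is named at most $\bar d$ times, so $\sum_i\max_{j\in N_i}\Delta_j^s\le\bar d\sum_j\Delta_j^s$. Hence $\|\Delta\|_s\le\|e\|_s+\rho\bar d^{1/s}\|\Delta\|_s$.
\end{proof}

The second lemma is a standard switching argument. A link $(i,j)$ has tail $i$ and head $j$; undirected links are given any fixed orientation. Call a link \emph{bad} if it is a self-link or has a parallel copy, and \emph{good} otherwise. Let $L=2\bar d(\bar d+1)$.

\begin{lemma}\label{lem:repair}
In a directed or undirected multigraph with degrees at most $\bar d$, let $\mathcal S$ be a set of more than $L$ links. By exchanging heads within $\mathcal S$, one can make every link of $\mathcal S$ good without making any good link bad. The number of exchanges is at most twice the number of bad links in $\mathcal S$.
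\end{lemma}
\begin{proof}
Let $(i,j)\in\mathcal S$ be bad. At most $L/2$ links have a head that is $i$ or is named by $i$. At most $L/2$ links have a tail that is $j$ or names $j$. Choose $(i',j')\in\mathcal S$ with neither property, and replace the two links by $(i,j')$ and $(i',j)$. Degrees are unchanged. Neither new link is a self-link or parallel to an old link. The new links are parallel to each other only if the graph is undirected and both old links were self-links. In every case, the number of bad links in $\mathcal S$ plus the number of self-links in $\mathcal S$ falls. Repeat until it is zero.
\end{proof}

\subsection{Proof for Theorem \ref{thm:main}}\label{app:main}

For an integrable $X$ and a bounded $Z$ with quantile functions $Q_X$ and $Q_Z$, write $\langle X,Z\rangle=\int_0^1Q_XQ_Z$. We use the rearrangement inequalities $\E[XZ]\le\langle X,Z\rangle$ and $\int_0^1|Q_X-Q_{X'}|\le\E|X-X'|$. Let $\xi$ be uniform on $(0,1)$ and independent of $K$, and put $\Lambda=q(\xi)$ and $X=rI_K(\Lambda)$. By \eqref{eq:rec}, $Q_X=q-1$.

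\medskip\noindent\textbf{Part a.} Fix a network and its equilibrium. For $k\le d$, fill slot $(i,k)$ with $i$'s $k$-th lowest friend. Fill the $n(r-d)$ slots with $k>d$ in any way such that each student fills exactly $r$ slots in total. Let $J$ be the student whose outcome has rank $\lceil n\xi\rceil$, and let $Z$ be the outcome of the student in slot $(J,K)$. Then $Z$ and $y_J$ have the same law.

Both $\Lambda$ and $y_J$ are nondecreasing in $\xi$. Using \eqref{eq:model}, and then \eqref{eq:iron} with $a=\Lambda\beta$, we get
\[
\langle\Lambda,y_J\rangle=\E[\Lambda y_J]=\E[\Lambda\alpha_J]+\E\Big[\sum_{k\le d}\Lambda\beta_k\tilde y_{J,k}\Big]\le V(\alpha)+\E[XZ].
\]
Since $Q_X=q-1$, we also have $\langle X,Z\rangle=\langle\Lambda,y_J\rangle-\bar y(\A)$. Therefore
\begin{equation}\label{eq:gap}
V(\alpha)-\bar y(\A)\ge\langle X,Z\rangle-\E[XZ]\ge0.
\end{equation}

\medskip\noindent\textbf{Preliminaries for Parts b and c.} Adding a constant to all types changes $\bar y$ and $V$ by the same amount, and both are positively homogeneous in $\alpha$. The case $R=0$ is immediate, so we may assume that $\alpha_1=0$ and $\alpha_n=1$. Then
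\begin{equation}\label{eq:val}
\Big|\frac1n\sum_i\lambda_i\alpha_i-V(\alpha)\Big|\le\frac1n.
\end{equation}

Let $\eta_n=\frac1n+\int_0^{1/n}|q|+\int_{1-1/n}^1|q|$ and $s'=s/(s-1)$. By \eqref{eq:lip},
\[
\big(\E|rI_K(\lambda)|^{s'}\big)^{1/s'}\le\rho r^{1/s}|\lambda|.
\]
Since $\rho r^{1/s}<1$, the iterates of \eqref{eq:rec} started at zero are bounded in $L^{s'}$. Fatou's lemma gives $\E|\Lambda|^{s'}\le C$, and H\"older's inequality gives $\eta_n\le Cn^{-1/s}$. If $\beta\ge0$, then $q\ge1$, and so $\eta_n\le3\tau_n$.

Next, $\int_0^1|q(u)-\lambda_{\lceil nu\rceil}|\,du\le3\eta_n$. To see this, first use $\bar q_i$ in place of $\lambda_i$. By monotonicity, the interior cells contribute at most $(\bar q_n-\bar q_1)/n$. Each end cell contributes at most twice its integral of $|q|$. Passing to $\lambda_i$ adds at most $1/n$.

Let $T(i,k)$ be the student in slot $(i,k)$ after Step 2 of the construction, and $T'(i,k)$ the student after Step 3. Lemma \ref{lem:repair} applies in Step 3 because each window fills at least $r(2r+3)>L$ slots. Note that $|T-T'|\le4r+4$ and that $T(i,k)$ is nondecreasing in $k\le d$. The slots of each block of $(\lambda_i\beta)^\up$ are consecutive in the list.

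Let $\mu_j$ be the sum of the scores of the slots with $T(i,k)=j$. Then $\mu_j$ is the average, over the $j$-th cell, of the quantile function of $X'=rI_K(\lambda_{\lceil n\xi\rceil})$. The corresponding average for $X$ is $\bar q_j-1$. By \eqref{eq:lip}, $\E|X-X'|\le3\eta_n$. Hence
\begin{equation}\label{eq:fix}
\frac1n\sum_j|\lambda_j-\mu_j-1|\le4\eta_n.
\end{equation}

\medskip\noindent\textbf{Part b.} For $k\le d$, put $w_{ik}=I_k(\lambda_i)/\lambda_i$. These are block averages of $\beta$, so $\sum_kw_{ik}=b$ and $\sum_k|w_{ik}|\le\rho$. Let $v$ be the unique solution of the linear system
\begin{equation}\label{eq:lin}
v_i=\alpha_i+\sum_{k\le d}w_{ik}v_{T(i,k)}.
\end{equation}
Then $|v_i|\le1/(1-\rho)$. Multiplying \eqref{eq:lin} by $\lambda_i$ and summing gives $\sum_j(\lambda_j-\mu_j)v_j=\sum_i\lambda_i\alpha_i$. By \eqref{eq:val} and \eqref{eq:fix},
\begin{equation}\label{eq:vbar}
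\frac1n\sum_jv_j\ge V(\alpha)-C\eta_n.
\end{equation}

We claim that $v$ is nondecreasing. It suffices to show that the contraction in \eqref{eq:lin} preserves nondecreasing vectors. Let $x$ be nondecreasing, so that $z_{ik}=x_{T(i,k)}$ is nondecreasing along the list of slots. Take $i<j$.

\textbf{Case 1:} $\lambda_i$ and $\lambda_j$ have the same sign. Then $w_{ik}=w_{jk}$. If this weight is positive, slot $(i,k)$ precedes slot $(j,k)$. If it is negative, the order is reversed. Thus $w_{ik}z_{ik}\le w_{jk}z_{jk}$ for every $k$.

\textbf{Case 2:} $\lambda_i<0<\lambda_j$. Choose $z_0$ that is at least every $z$ with a negative score and at most every $z$ with a positive score. Then $\lambda_lw_{lk}(z_{lk}-z_0)\ge0$ for all $l$ and $k$. Summing over $k$ for $l=i$ and $l=j$ gives $\sum_kw_{ik}z_{ik}\le bz_0\le\sum_kw_{jk}z_{jk}$.

Since $\alpha_i\le\alpha_j$, the claim follows.

It remains to compare $v$ with the equilibrium of $\A^*$. The residual of $v$ in the sense of Lemma \ref{lem:stable} satisfies
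\[
e_i\le\big|h_\beta(v_{T'(i,\cdot)})-h_\beta(v_{T(i,\cdot)})\big|+\Big|\sum_{k\le d}(\beta_k-w_{ik})v_{T(i,k)}\Big|,
\]
where we used that $v_{T(i,k)}$ is nondecreasing in $k$. The first term is at most $\sum_k|v_{T'(i,k)}-v_{T(i,k)}|$. Each summand is at most the range of $v$ over one window, and each window fills at most $r(4r+5)$ slots. The first terms therefore sum to at most $r(4r+5)(v_n-v_1)$.

In the second term, $\beta_k-w_{ik}$ sums to zero on each block. A block thus contributes at most twice the range of $v_T$ on it. The blocks of all students are disjoint intervals of the list, so the second terms sum to at most $2(v_n-v_1)$. Hence $\sum_ie_i\le C$ and $\|e\|_s\le Cn^{-1/s}$. Lemma \ref{lem:stable} and \eqref{eq:vbar} give Part b.

\medskip\noindent\textbf{Part c.} Now all $\lambda_i$ are positive and all scores are nonnegative, so $T(i,k)$ is also nondecreasing in $i$. For $k\le d$, let $k_0$ be the first index in the block of $k$, and define
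\[
T^-(i,k)=\max\{1,\,T(i,k_0)-4r-4\}.
\]
This is nondecreasing in $i$ and $k$, and constant on blocks. A block has at most $r$ slots, so $T(i,k)\le T(i,k_0)+1$. With $\ell=4r+5$, we obtain $\max\{1,T-\ell\}\le T^-\le T'$.

Let $v$ now solve $v_i=\alpha_i+\sum_k\beta_k^\up v_{T^-(i,k)}$. Iterating from zero shows that $v$ is nondecreasing and lies in $[0,1/(1-\rho)]$. Since $h_\beta$ is monotone, the equality case of \eqref{eq:iron} gives
\[
\alpha_i+h_\beta(v_{T'(i,\cdot)})\ge\alpha_i+h_\beta(v_{T^-(i,\cdot)})=v_i.
\]
Iterating the monotone best responses of $\A^*$ from $v$ shows that its equilibrium satisfies $y\ge v$. Moreover,
\begin{align*}
\sum_i\lambda_iv_i&\ge\sum_i\lambda_i\alpha_i+\sum_j\mu_jv_{\max\{1,j-\ell\}}\\
&\ge\sum_i\lambda_i\alpha_i+\sum_j\mu_jv_j-\ell\,(v_n-v_1)\max_j\mu_j.
\end{align*}
Finally, $\max_j\mu_j\le r\lambda_n\le2rn\tau_n$. Together with \eqref{eq:val} and \eqref{eq:fix}, this gives $\frac1n\sum_jv_j\ge V(\alpha)-C\tau_n$. \qed

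\subsection{Proof for Proposition \ref{prop:tail}}\label{app:tail}

Let $\bar m=r\beta_d^\up>1$ be the largest value of $M$. The function $a\mapsto\E[M^a]$ is convex, equals $b<1$ at $a=1$, and tends to infinity. So $\kappa$ exists and is unique. For $1\le a<\kappa$, Minkowski's inequality in \eqref{eq:perp} gives $\E[\Lambda^a]<\infty$, and hence $\Pr\{\Lambda>x\}=O(x^{-a})$.

For the reverse bound, let $\Pi_t=M_1\cdots M_t$ and $x\ge1$. The martingale $\Pi_t^\kappa$ has mean one and tends to zero almost surely. Stopped when $\Pi_t$ first exceeds $x$, it is bounded by $(\bar mx)^\kappa$. Optional stopping gives
\[
\Pr\{\Lambda>x\}\ge\Pr\{\sup_t\Pi_t>x\}\ge(\bar mx)^{-\kappa}.
\]
Thus $q(1-u)=u^{-1/\kappa+o(1)}$ as $u\to0$, and integration gives the order of $\tau_n$.

Now let $\alpha=(0,\dots,0,1)$ and fix a network. Then $y\ge0$, $y_n\ge1$, and $y_j\le b\max_ly_l$ for $j\ne n$. Hence $y_j\le by_n$ for $j\ne n$. In the notation of \eqref{eq:gap}, the event $F=\{Z=y_n\}$ has probability $1/n$, and
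\[
Z=\min\{Z,by_n\}+(1-b)y_n\mathbf 1_F.
\]
Both terms are nondecreasing functions of $Z$, so their quantile functions add. Therefore \eqref{eq:gap} gives
\[
V(\alpha)-\bar y(\A)\ge(1-b)\big(\langle X,\mathbf 1_F\rangle-\E[X\mathbf 1_F]\big).
\]
Let $x_0=q(1-1/n)-1$. Then $\langle X,\mathbf 1_F\rangle=x_0/n+\E[(X-x_0)^+]$, while $\E[X\mathbf 1_F]\le x_0/n+\E[(X-x_0)^+\mathbf 1_F]$. Student $n$ cannot name herself, so $\{J=n,K=d\}$ is disjoint from $F$. The difference is therefore at least
\[
\frac1r\int_{1-1/n}^1\big(\bar m\,q(u)-x_0\big)\,du\ge\frac{\bar m-1}{r}\,\tau_n.
\]
This is the stated bound. \qed

\subsection{Proof for Corollary \ref{cor:track}}\label{app:track}

Since $\int q=1/(1-b)$, the difference $V(\alpha)-\bar\alpha/(1-b)$ is the covariance of $Q_\alpha(\xi)$ and $q(\xi)$. Both are nondecreasing in $\xi$, and the first is not constant. The covariance is thus nonnegative, and it is zero exactly when $\Lambda$ is constant. A constant solution of \eqref{eq:rec} must equal $1/(1-b)>0$, and this is a solution exactly when $\beta^\up$ is constant. By the definition of the minorant, that means $S_k\ge kb/d$ for all $k$. The claim for $\underline V$ follows by reversing the coefficients. Both conditions hold only if $\beta_k=b/d$ for all $k$. \qed

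\subsection{Proof for Proposition \ref{prop:class}}\label{app:class}

\textbf{Part a.} Label the members of one classroom so that $y_1\le\dots\le y_{d+1}$. Member $i$'s $k$-th lowest friend has outcome $y_k$ if $k<i$, and $y_{k+1}$ otherwise. Subtracting consecutive equilibrium equations gives
\[
(1+\beta_k)(y_{k+1}-y_k)=\alpha_{k+1}-\alpha_k.
\]
Since $1+\beta_k>0$, types and outcomes have the same order. Summing the equilibrium equations gives $\sum_iy_i=\sum_i\alpha_i+\sum_k\beta_k[(d+1-k)y_k+ky_{k+1}]$. Subtract $b\sum_iy_i$ from both sides and collect consecutive differences:
\begin{align*}
(1-b)\sum_iy_i&=\sum_i\alpha_i+\sum_{k=1}^d\big[k(b+\beta_k)-(d+1)S_k\big](y_{k+1}-y_k)\\
&=\sum_i\alpha_i+\sum_{k=1}^d\zeta_k(\alpha_{k+1}-\alpha_k).
\end{align*}
Thus a classroom's total outcome is $h_\phi$ of its members' types. Under tracking, the type ranges of the classrooms sum to at most $R$, which gives the average $\bar\alpha/(1-b)+O(R/n)$.

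By \eqref{eq:iron}, replacing $\phi$ by $\phi^\up$ cannot lower any classroom's total. Each weight $\phi_k^\up$ is then used $m$ times, and the rearrangement inequality gives the upper bound $V^{\mathrm{class}}(\alpha)$.

For the lower bound, take each block $\{k_1,\dots,k_2\}$ of $\phi^\up$. Cut the students ranked $m(k_1-1)+1,\dots,mk_2$ into $m$ consecutive runs of equal length, and give one run to each classroom. The rearrangement inequality is then an equality. Since $\phi-\phi^\up$ sums to zero on each block, a run loses at most $2\sum_k|\phi_k|$ times its range of types in \eqref{eq:iron}. These ranges sum to at most $R$.

\medskip\noindent\textbf{Part b.} Let $\Psi(u)=\int_u^1\big(q(t)-\phi^\up_{\lceil(d+1)t\rceil}\big)\,dt$. This function is continuous and vanishes at $0$ and $1$. Apply Part a and Theorem \ref{thm:main}a to types in $\{0,1\}$, and let $n\to\infty$. This shows that $\Psi\ge0$.

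If $Q$ is the limit of $Q_\alpha$, the limiting gap is $\int\Psi\,dQ$. Suppose that it is zero. As $Q$ is strictly increasing, $\Psi$ vanishes everywhere, so $\Lambda$ has finite support. By \eqref{eq:rec}, the strictly increasing map $x\mapsto1+d\beta_d^\up x$ sends this support into itself, and so fixes each of its points. The map has at most one fixed point. Hence $\Lambda$ is constant, which contradicts $S_k<kb/d$ by Appendix \ref{app:track}. \qed

\subsection{Proof for Theorem \ref{thm:price}}\label{app:price}

For any network, put $z=y_{N_i}$ in the $i$-th term of $D(p)$. The price terms then sum to zero, so $W(\A)\le D(p)$. It remains to construct $\hat\A$ and $\hat p$.

\medskip\noindent\textbf{Step 1: The program.} Let $\Gamma$ be the set of centers of the balls. A \emph{plan} for student $i$ is a vector $c=(c_0,\dots,c_{d_i})\in\Gamma^{d_i+1}$ with $\dist(c_0,f_i(c_1,\dots,c_{d_i}))\le2\epsilon$. For any $z$, moving each coordinate of $(f_i(z),z)$ to a center within distance $\epsilon$ produces a plan. Define the net supply of a plan by
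\begin{align*}
\sigma_{ic}(g)&=r_i\mathbf 1\{c_0=g\}-\sum_{k\ge1}\mathbf 1\{c_k=g\}&&\text{(directed)},\\
\sigma_{ic}(g,g')&=\sum_{k\ge1}\big(\mathbf 1\{(c_0,c_k)=(g,g')\}-\mathbf 1\{(c_0,c_k)=(g',g)\}\big)&&\text{(mutual)}.
\end{align*}
This is a vector in $\mathbb R^H$ whose absolute values sum to at most $2\bar d$. Consider
\[
P=\max_{x\ge0}\ \frac1n\sum_{i,c}x_{ic}U_i(c_0)\quad\text{subject to}\quad\sum_cx_{ic}=1\ \text{for all }i,\qquad\sum_{i,c}x_{ic}\sigma_{ic}=0.
\]
The program is feasible, since we may round the equilibrium of any network with the prescribed degrees.

\medskip\noindent\textbf{Step 2: Prices.} By linear programming duality, there is $\pi\in\mathbb R^H$ such that
\[
P=\frac1n\sum_i\max_c\{U_i(c_0)+\pi\cdot\sigma_{ic}\}.
\]
Round a point $y$ at random to a center $[y]$, choosing $g$ with probability proportional to $(\epsilon-\dist(y,g))^+$. These probabilities are continuous in $y$. In the directed problem, let $\hat p(y)=\E\,\pi([y])$. In the mutual problem, let $\hat p(y,y')=\E\{\pi([y],[y'])-\pi([y'],[y])\}$, with independent roundings. Rounding the coordinates of $(f_i(z),z)$ independently always gives a plan, and changes $U_i$ by at most $\epsilon$. Taking expectations gives $D(\hat p)\le P+\epsilon$.

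\medskip\noindent\textbf{Step 3: One plan per student.} We use the usual Shapley--Folkman argument. A basic optimal solution has at most $n+H$ positive entries, so at most $H$ students use more than one plan. Give each student one plan $c^i$ that she uses. Then
\begin{equation}\label{eq:round}
\frac1n\sum_iU_i(c_0^i)\ge P-\min\{1,H/n\},
\end{equation}
and the absolute values of $\sum_i\sigma_{ic^i}$ sum to at most $4\bar dH$.

\medskip\noindent\textbf{Step 4: The network.} In the directed problem, give student $i$ outgoing half-links labeled $c_1^i,\dots,c_{d_i}^i$, and $r_i$ incoming half-links labeled $c_0^i$. Join outgoing to incoming half-links with the same label as far as possible. In the mutual problem, give her half-links labeled $(c_0^i,c_k^i)$, and join label $(g,g')$ to label $(g',g)$ as far as possible. Call the resulting links \emph{correct}. Correct links with the same labels form a \emph{class}, which we orient consistently. There are at most $H$ classes. At most $4\bar dH+G$ half-links remain. Join them arbitrarily, which is possible because the degree sequence is feasible.

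Apply Lemma \ref{lem:repair} to each class with more than $L$ links. These links stay correct. At most $CH$ links lie outside such classes. Add further links to them, if needed, to form a set of more than $L$ links, and apply the lemma once more. The result is a network $\hat\A$ with the prescribed degrees, in which all but $CH$ links are correct. If there are at most $L$ links in total, any network with the prescribed degrees has this property.

\medskip\noindent\textbf{Step 5: Welfare.} Let $v_i=c_0^i$. Its residual is at most $2\epsilon$ for students whose links are all correct. It is at most one for the others, of whom there are at most $CH$. Lemma \ref{lem:stable} and \eqref{eq:round} give $W(\hat\A)\ge P-C(\epsilon+(H/n)^{1/s})$. Step 2 completes the proof. \qed

\subsection{Proof for Theorem \ref{thm:iron}}\label{app:iron}

For every continuous $p$, convex or not, and every $a\in\mathbb R^d$,
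\begin{equation}\label{eq:conj}
\max_{z\in\mathcal Y^d}\Big\{h_a(z)-\sum_kp(z_k)\Big\}=\sum_kp^*(a_k^\up).
\end{equation}
The left side is at most the right side by \eqref{eq:iron}. For the converse, let $z_k$ be the largest maximizer of $a_k^\up y-p(y)$. Then $z_k$ is nondecreasing in $k$ and constant on blocks, so \eqref{eq:iron} holds with equality.

Let $\check p(y)=\sup_w\{wy-p^*(w)\}$ be the convex envelope of $p$ on $\mathcal Y$. It is continuous, it satisfies $\check p\le p$ and $\check p^*=p^*$, and it equals $p$ when $p$ is convex. Replace the revenue $r_ip(f_i(z))$ in \eqref{eq:dual} by $r_i\check p(f_i(z))$. This cannot raise the $i$-th term, which becomes
\[
\sup_{w,\ \lambda=\omega_i+r_iw}\Big\{\lambda\alpha_i-r_ip^*(w)+\max_z\Big[h_{\lambda\beta_{\cdot,d_i}}(z)-\sum_kp(z_k)\Big]\Big\}.
\]
By \eqref{eq:conj}, this is the expression in the theorem. The formula therefore holds for convex $p$. The expression depends on $p$ only through $p^*$, so $D(p)\ge D(\check p)$ for every $p$. \qed

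\subsection{Proof for Corollary \ref{cor:shock}}\label{app:shock}

Give the distributions on $\mathcal Y$ the Wasserstein-$s$ distance. This space is compact with diameter at most one, and the lifted payoffs are 1-Lipschitz. Couple each pair of inputs optimally, independently across friends, and use the same shock. Bounding a maximum of $s$-th powers by their sum shows that the lifted responses have modulus $\tilde\rho=\rho\bar d^{1/s}<1$. Theorem \ref{thm:price} therefore applies to the lifted model, with a larger exponent in place of $s$. Let $\tilde W$ denote its welfare.

Call a student \emph{$t$-simple} if distinct walks of length at most $t$ from her end at distinct students. Iterate both models $t$ times from the same deterministic profile. For a $t$-simple student, the branches of the computation use disjoint sets of shocks. The law of her iterate thus equals her lifted iterate. Both iterates are within $\tilde\rho^{\,t}$ of their limits. Hence $|\E[W(\A)]-\tilde W(\A)|$ is at most $2\tilde\rho^{\,t}$ plus the share of students who are not $t$-simple. Since $\tilde W(\A)\le\inf_p\tilde D(p)$, the upper bound follows.

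For attainment, fix $\epsilon$ and $t$. In Step 4 of Appendix \ref{app:price}, join the half-links of each class uniformly at random. Call a link exceptional if it belongs to no class or to a class with fewer than $\sqrt n$ links. There are $O(\sqrt n)$ such links. Because degrees are bounded, only $O(\sqrt n)$ students reach one within $t$ steps.

Exploring $t$ steps from any student reveals a bounded number of links. Each nonexceptional link leads to a student already visited with conditional probability $O(n^{-1/2})$. Some realization therefore has only $O(\sqrt n)$ students who are not $t$-simple. The tail of every bad link is such a student. Lemma \ref{lem:repair} then changes $O(\sqrt n)$ links, so all but $O(\sqrt n)$ students are $t$-simple in $\hat\A$. The guarantee of Theorem \ref{thm:price} holds for every realization. Letting $\epsilon\to0$ and $t\to\infty$ sufficiently slowly with $n$ gives the required sequence. \qed

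\end{document}
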